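\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Fronts for every period and the direction of invasion]{Competition in periodic media: pulsating fronts for every period and the direction of invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-species competition--diffusion system on the line, with periodic diffusion rates, reaction terms and competition rates. We prove that, for every large enough competition rate, a pulsating front connects the two extinction states. This holds whatever the period, even when stable periodic coexistence states exist. The speed is unique and converges in the infinite competition limit, and we determine the sign of the limit in all cases. This frees a theorem of Girardin and Nadin from its existence hypothesis, from the constancy of the extinction states and from the positivity of the growth rates. We also show that pinning occurs at finite competition rates. Finally, we give an explicit medium, with constant growth rate, in which the slower of two otherwise identical species is the invader.
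\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When two species compete strongly on a line, the border between their territories travels as a bistable front, and the sign of its speed identifies the invader. For the homogeneous system
\[
\begin{cases}
\partial_t u_1=\partial_{xx}u_1+u_1(1-u_1)-ku_1u_2,\\
\partial_t u_2=d\,\partial_{xx}u_2+ru_2(1-u_2)-\alpha ku_1u_2,
\end{cases}
\]
Girardin and Nadin \cite{GN15} showed that the limit of the speed as $k\to+\infty$ has the sign of $\alpha^2-rd$. Of two species differing only in motility, the faster one therefore wins, a conclusion they named ``Unity is not strength''. For $\alpha=r=1$ it is now known for every $k>1$ (Kenne \cite{Kenne}; see also Ma, Xiao and Zhou \cite{MXZ}). It contrasts with the victory of the slower species in the heterogeneous monostable model of Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP}.

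We consider the spatially periodic system
\[
\begin{cases}
\partial_t u_1=\partial_x(d_1(x)\partial_xu_1)+u_1f_1(u_1,x)-k\omega_1(x)u_1u_2,\\
\partial_t u_2=\partial_x(d_2(x)\partial_xu_2)+u_2f_2(u_2,x)-\alpha k\omega_2(x)u_1u_2.
\end{cases}\tag{$\mathcal P_k$}
\]
The closest earlier work is \cite{GN18}, where $d_i$ and $\omega_i$ are constant. There the speed is shown to converge, and the sign of its limit is found, under three assumptions:
\begin{itemize}
\item a pulsating front exists for all large $k$;
\item the zero of $f_i(\cdot,x)$ is independent of $x$;
\item the growth rates $f_i(0,\cdot)$ are positive.
\end{itemize}
The second assumption excludes $f_i=r(x)-b(x)u$ unless $r/b$ is constant, and \cite{GN18} conjectures that it is unnecessary.

The first assumption is known to hold for small periods (Girardin \cite{G17}). Under additional spectral conditions, it also holds when there is no stable periodic coexistence state (Du, Li and Wu \cite{DLW}). Both results rest on the theory of Fang and Zhao \cite{FZ}. However, Girardin and Zilio \cite{GZ} constructed stable coexistence states for all large $k$, and Zlato\v{s} \cite{Z} showed that a scalar periodic bistable equation may have no front at all. Existence in such media is left open in \cite{GZ} and in the review \cite{G19}. The review also asks whether pinning occurs at finite $k$, and what happens when the medium has deadly areas. Other criteria for the sign of the speed are due to Wang and Ou \cite{WO} and, for equal diffusion rates, to Ding and Liang \cite{DL}.

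We remove the three assumptions. The main point is that a single interface between strongly competing species never splits, even if stable coexistence states are available. For scalar equations, statements of this kind come from counting zeros (see \cite{DGM,NR}), a tool which is not available for $(\mathcal P_k)$. We use instead the function $u_2(t,x)u_1(t,y)$ on the half-plane $x\le y$, a device reminiscent of the two-particle formulas of Karlin and McGregor \cite{KM}. We also use the segregative limit of Dancer, Hilhorst, Mimura and Peletier \cite{DHiMP}, the sliding method of Berestycki and Hamel \cite{BH02}, and the matching of two half-line problems from \cite{GN15,GN18}.

Section 1 contains the hypotheses and the statements. Fronts are constructed in Section 2. Section 3 deals with the limit $k\to+\infty$, and Section 4 with the influence of the parameters.

\section{Preliminaries and main results}

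\subsection{Preliminaries}

\subsubsection{Conventions}
A period $L>0$ is fixed, and ``periodic'' means $L$-periodic in $x$. We write $\cL_i=\partial_x(d_i\partial_x)$ and $f_i[z]=f_i(z,x)$. For pairs, $v\preceq u$ means $v_1\le u_1$ and $v_2\ge u_2$; this order is preserved by $(\mathcal P_k)$. A pair $u$ is \emph{$L$-monotone} if $u(\cdot,\cdot+L)\preceq u$. The \emph{translates} of $u$ are the functions $u(\cdot+s,\cdot+jL)$ with $s\in\R$ and $j\in\mathbb Z$. Exchanging the species and changing $x$ into $-x$ preserves the form of the problem, and ``by symmetry'' refers to this operation.

\subsubsection{Hypotheses on the coefficients}
We assume $\alpha>0$ and, for $i\in\{1,2\}$:
\begin{itemize}
\item[$(\mathcal H_1)$] $d_i$ and $\omega_i$ are positive, periodic and $\mathcal C^3$, and $f_i\in\mathcal C^1([0,+\infty)\times\R)$ is periodic;
\item[$(\mathcal H_2)$] the periodic principal eigenvalue of $-\cL_i-f_i[0]$ is negative;
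\item[$(\mathcal H_3)$] $f_i$ is strictly decreasing in $u$, and $f_i(M,\cdot)<0$ for some $M>0$.
\end{itemize}
Hypothesis $(\mathcal H_2)$ says that each species survives when alone. Let $\mathfrak P$ be the set of all such parameters, with the $\mathcal C^3$ topology for $d_i,\omega_i$ and the $\mathcal C^1_{loc}$ topology for $f_i$.

\subsubsection{Extinction states}
We use the following results of Berestycki, Hamel and Roques \cite{BHR} on the equation
\[
\partial_tz=\cL_iz+zf_i[z].\tag{$\mathcal K_i$}
\]
It has exactly one bounded positive stationary solution $p_i$, which is periodic. Every solution with a bounded, uniformly continuous, non-negative and non-zero initial datum converges to $p_i$ locally uniformly as $t\to+\infty$. Moreover, the Dirichlet principal eigenvalue of $-\cL_i-f_i[0]$ is negative on long intervals.

By uniqueness, $p_i$ depends continuously on the parameters. The \emph{extinction states} are $P_1=(p_1,0)$ and $P_2=(0,p_2)$. All solutions considered below satisfy $P_2\preceq u\preceq P_1$.

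\subsubsection{Pulsating fronts}
A \emph{pulsating front} with speed $c$ is a classical solution $u(t,x)=\varphi(x-ct,x)$ of $(\mathcal P_k)$ whose profile $\varphi(\xi,x)$ is continuous, periodic in $x$, non-increasing in $\xi$ for $\preceq$, and tends uniformly to $P_1$ as $\xi\to-\infty$ and to $P_2$ as $\xi\to+\infty$. Thus $c>0$ means that the first species invades.

For $c=0$, this amounts to an $L$-monotone stationary solution $S$ asymptotic to $P_1$ at $-\infty$ and to $P_2$ at $+\infty$. Indeed, one sets $\varphi(x+jL,x)=S(x+jL)$ and interpolates monotonically in $\xi$.

\subsubsection{The threshold function}
For $y\in\R$, let $U_y$ be the positive stationary solution of $(\mathcal K_1)$ on $(-\infty,y)$ which vanishes at $y$ and is asymptotic to $p_1$. Let $V_y$ be the analogous solution of $(\mathcal K_2)$ on $(y,+\infty)$; see Lemma \ref{lem:half}. We set
\[
q_1(y)=-d_1(y)U_y'(y),\qquad q_2(y)=d_2(y)V_y'(y),\qquad A=\frac{\omega_1q_2}{\omega_2q_1}.
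\]
The function $A$ is positive, continuous, periodic and independent of $\alpha$.

\subsection{Main results}

\begin{thm}\label{thm:main}
For every compact set $\mathfrak K\subset\mathfrak P$ there is $k^\star$ such that the following holds for all parameters in $\mathfrak K$.
\begin{enumerate}
\item For every $k\ge k^\star$, $(\mathcal P_k)$ has a pulsating front. All its pulsating fronts have the same speed $c_k$. If $c_k\neq0$, the profile is unique up to translation in $\xi$.
\item As $k\to+\infty$, $c_k$ converges uniformly in $\mathfrak K$ to a limit $c_\infty$, which is continuous on $\mathfrak P$.
\item $c_\infty>0$ if and only if $\alpha>\max A$, and $c_\infty<0$ if and only if $\alpha<\min A$.
\item If $\alpha>\min A$, then $c_k\ge0$ for all large $k$. If $\alpha<\max A$, then $c_k\le0$ for all large $k$. In particular, if $\min A<\alpha<\max A$, then $c_k=0$ for all large $k$.
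\end{enumerate}
\end{thm}

The next theorem makes the criterion explicit when the motilities are constant. We set
\[
F_i(u,x)=\int_0^uzf_i(z,x)\dd z,\qquad E_i=\int_0^L\Big(F_i[p_i]-\frac{d_i}{2}(p_i')^2\Big)\dd x .
\]

\begin{thm}\label{thm:explicit}
Assume that $d_1=1$, that $d_2=d$ is constant and that $\omega_1=\omega_2$. Let $\mathcal R^0=[\min A^2/d,\max A^2/d]$, so that $c_\infty=0$ if and only if $\alpha^2/d\in\mathcal R^0$.
\begin{enumerate}
\item $E_1,E_2>0$ and $E_2/E_1\in\mathcal R^0$. If $\alpha^2E_1\ne dE_2$, then $c_\infty$, and $c_k$ for large $k$, vanish or have the sign of $\alpha^2E_1-dE_2$.
\item If $f_2[0]>0$ everywhere, then $\mathcal R^0\subset[\underline r,\overline r]$, where $\underline r,\overline r>0$ depend only on $f_1$ and $f_2$.
\item If $\int_0^Lf_2[0]>0$, then $c_\infty<0$ for large $d$. If $\int_0^Lf_2[0]=0$, $f_2[0]\not\equiv0$ and $\partial_uf_2<0$, then $c_\infty>0$ for large $d$.
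\item If $f_i=\mu_i(x)(1-u)$, then $E_i=\frac16\int_0^L\mu_i$ and
\[
\mathcal R^0\subset\Big[\frac{\min\mu_2}{\max\mu_1},\frac{\max\mu_2}{\min\mu_1}\Big].
\]
If moreover $\mu_i=\hat\mu_i(\cdot/L)$ with $\hat\mu_i$ fixed, then $\mathcal R^0$ converges to the range of $\hat\mu_2/\hat\mu_1$ as $L\to+\infty$.
\end{enumerate}
\end{thm}

If $f_1=f_2$ has a constant zero and $\alpha=1$, then $E_1=E_2$, so the slower species never invades for large $k$. This fails for non-constant extinction states, even in a medium that is favorable everywhere.

\begin{thm}[``Unity is strength'']\label{thm:unity}
Let $L=\pi$, $d_1=\omega_1=\omega_2=1$, $d_2=d$ and
\[
f_1(u,x)=f_2(u,x)=1-\frac{u}{\big(\lambda+\sqrt{\lambda^2-1}\,\cos2x\big)^{5/2}}.
\]
For every $d>1$ and every $\alpha>0$, we have $c_\infty>0$ as soon as $\lambda$ is large enough.
\end{thm}

\begin{rem*}
This medium is even, so the slower species invades in both directions. For $\alpha=1$ and such a $\lambda$, Theorem \ref{thm:explicit} gives $c_\infty=0$ at $d=1$ and $c_\infty<0$ for very large $d$. Hence $c_\infty$ is not monotonic in $d$. A reversal of a different kind, due to an oscillating diffusion rate, was observed numerically in \cite{HV}.
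\end{rem*}

The proof of Theorem \ref{thm:main} runs as follows. We start from a datum with one interface and show that the width of the interface stays bounded, uniformly in time and in $k$. Large-time limits are then fronts, from which we extract a pulsating or a stationary one. Since the bounds do not depend on $k$, these fronts pass to the limit, and the sign of the speed is read from a flux inequality at the interface.

\subsection{Comparison with the theorem of Girardin and Nadin}
Theorems \ref{thm:main} and \ref{thm:explicit} extend \cite[Theorem 1.1]{GN18}, and $A$ reduces to the function $A_d$ of that article. They prove the extension to non-constant extinction states conjectured there. They also prove the conjectured uniqueness of the speed and, when the speed is non-zero, of the profile; under the hypotheses of \cite{DLW}, uniqueness was obtained in that work. Stationary fronts need not be unique \cite{DL}.

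Some questions remain. Our $k^\star$ is not explicit. When $\alpha$ equals $\min A$ or $\max A$, we do not decide whether $c_k$ vanishes at finite $k$. We do not study the regularity of the limiting free boundary. Finally, we do not know whether the slower species can invade when $f_1=f_2=m(x)-u$ with $m>0$ and $\alpha=1$.

\section{Existence and uniqueness of pulsating fronts}

A compact set $\mathfrak K$ is fixed. The constants $C$, $\Lambda$, $W$, $\theta$ and $k^\star$ depend only on $\mathfrak K$, and $k^\star$ is increased finitely many times. Whenever we take a sequence $k_n\to+\infty$, the parameters may vary with $n$ and converge in $\mathfrak K$; limiting objects then refer to the limiting parameters.

\subsection{Uniform estimates}
Let $\chi_0$ be smooth and non-increasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$. Let $u^k$ be the solution of $(\mathcal P_k)$ with initial datum $(\chi_0(x)p_1(x),\chi_0(-x)p_2(x))$. By comparison, $u^k$ is $L$-monotone. At each time it is asymptotic to $P_1$ at $-\infty$ and to $P_2$ at $+\infty$.

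The functions $w_1=\alpha\omega_2u_1$ and $w_2=\omega_1u_2$ satisfy
\begin{equation}\label{eq:w}
\partial_tw_i=\partial_{xx}(d_iw_i)+\partial_x(\beta_iw_i)+G_i(w_i,x)-kw_1w_2,
\end{equation}
where $\beta_i\in\mathcal C^2$ and $G_i\in\mathcal C^1$ are periodic and independent of $k$, and $G_i(0,\cdot)=0$. Uniform H\"older bounds for related systems are known (see \cite{DWZ}). We give a direct proof in our setting.

\begin{prop}\label{prop:holder}
There are $\theta\in(0,1)$ and $C$ such that, for all $k\ge1$, the solution $u=u^k$ satisfies in $[0,+\infty)\times\R$
\[
u_1u_2\le Ck^{-\theta},\qquad |u(t,x)-u(t',x')|\le C\big(|t-t'|^\theta+|x-x'|^\theta+k^{-\theta}\big).
\]
\end{prop}

\begin{proof}
Let $x_0\in\R$ and $\chi(x)=1/\cosh(x-x_0)$, so that $|\chi'|,|\chi''|\le\chi$. Testing \eqref{eq:w} against $\chi$ and against $\chi w_i$ gives, for all $t\ge0$,
\begin{equation}\label{eq:energy}
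\int_t^{t+1}\!\!\int_\R\chi\big(kw_1w_2+|\partial_xw_1|^2+|\partial_xw_2|^2\big)\le C.
\end{equation}

\textbf{Step 1: regularity in space.}
Fix $t_1\ge0$. If $t_1\ge2$, use \eqref{eq:energy} to choose $t_0\in[t_1-2,t_1-1]$ such that $\int\chi|\partial_xw_i(t_0)|\le C$ for both $i$. Otherwise let $t_0=0$. The pair $\eta=(\partial_xw_1,-\partial_xw_2)$ solves
\[
\partial_t\eta_i=\partial_{xx}(d_i\eta_i)+\partial_x\big((\beta_i+d_i')\eta_i\big)+(-1)^ik(w_2\eta_1-w_1\eta_2)+r_i,
\]
with $|r_i|\le\Lambda(|\eta_i|+1)$. Let $\zeta$ solve the same linear system with $r_i$ replaced by $\Lambda(\zeta_i+1)$, and with $\zeta_i(t_0)=|\eta_i(t_0)|+1$. The system is cooperative, so $\zeta_i>0$ and $|\eta_i|\le\zeta_i$.

The terms containing $k$ cancel in the equation of $N=\zeta_1+\zeta_2$:
\[
\partial_tN=\partial_{xx}(\mathsf aN)+\partial_x(\mathsf bN)+\Lambda(N+2).
\]
Here $\mathsf a$ is a pointwise convex combination of the $d_i$, and $\mathsf b$ of the $\beta_i+d_i'$. Testing against $\chi$ gives $\int\chi N\le C$ on $[t_0,t_0+2]$. On this time interval, the function $Q(t,x)=\int_{-\infty}^x\chi N$ is therefore bounded and solves
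\[
\partial_tQ=\partial_x(\mathsf a\,\partial_xQ)+(\mathsf b-2\mathsf a\chi'/\chi)\,\partial_xQ+O(1).
\]

By the De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU}, bounded solutions of such an equation are H\"older continuous in the interior, and up to the initial time if the datum is Lipschitz. The constants depend only on the ellipticity and on the bounds for the solution, the coefficients and the datum. Since $|\partial_xw_i|\le\partial_xQ/\chi$, we obtain $\gamma\in(0,1)$ such that
\[
|w_i(t,x)-w_i(t,x')|\le C|x-x'|^\gamma\quad\text{for all }t\ge0,\ x,x'\in\R.
\]

\textbf{Step 2: one-sided regularity in time.}
Let $w$ be one of $w_1$, $w_2$, $\pm(w_1-w_2)$. By \eqref{eq:w}, its mollification in $x$ at scale $r\le1$ has a time derivative bounded above by $Cr^{-2}$. Taking $r=h^{1/3}$ with $0<h\le1$, we get
\[
w(t+h,x)-w(t,x)\le C(r^\gamma+hr^{-2})\le Ch^{\gamma/3}.
\]
In particular, $w_1-w_2$ is uniformly H\"older continuous.

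\textbf{Step 3: segregation.}
Suppose that $\sigma=\min(w_1,w_2)(t,x)>0$, and let $r=(\sigma/C)^{3/\gamma}\le1$ with $C$ large. By Steps 1 and 2, both $w_i$ exceed $\sigma/2$ at the points of $[t-r,t]\times[x-r,x+r]$ with non-negative time. The initial datum is segregated, so $t>r$. Then \eqref{eq:energy} gives $k\sigma^2r^2\le C$, that is, $\sigma\le Ck^{-\theta}$ with $\theta=\gamma/(2\gamma+6)$. We conclude by writing $w_1=(w_1-w_2)^++\min(w_1,w_2)$, and similarly for $w_2$.
\end{proof}

\subsection{Segregated solutions}

\begin{defn}
A \emph{segregated solution} is a continuous pair $u$ such that $P_2\preceq u\preceq P_1$, $u_1u_2=0$ and, in the sense of distributions,
\[
\alpha\omega_2\big(\partial_tu_1-\cL_1u_1-u_1f_1[u_1]\big)=\omega_1\big(\partial_tu_2-\cL_2u_2-u_2f_2[u_2]\big)\le0.
\]
It is \emph{sorted} if $u_2(t,x)u_1(t,y)=0$ whenever $x\le y$.
\end{defn}

Each $u_i$ is a subsolution of $(\mathcal K_i)$. Hence, if $u_i$ vanishes identically at some time, it does so at all later times. Moreover, $u_i$ solves $(\mathcal K_i)$ in every open set where the other component vanishes.

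By Proposition \ref{prop:holder}, if $k_n\to+\infty$, any sequence of translates of $u^{k_n}$ has a subsequence converging locally uniformly to an $L$-monotone, H\"older continuous segregated solution.

\begin{lem}\label{lem:duality}
If two segregated solutions satisfy $v\preceq u$ at time $0$, they do so at all later times.
\end{lem}

\begin{proof}
We use the classical duality method (see \cite{ACP}). For a segregated solution, $z=w_1-w_2$ satisfies $w_1=z^+$ and $w_2=z^-$, and the order $\preceq$ becomes the usual order on $z$. Subtracting the two equations \eqref{eq:w} gives the equation of $z$. Hence the difference $h=z_v-z_u$ solves
\[
\partial_th=\partial_{xx}(\mathsf ah)+\partial_x(\mathsf bh)+\mathsf ch,
\]
where the coefficients are bounded and measurable and $\inf\mathsf a>0$.

Approximate them almost everywhere by smooth $\mathsf a_n,\mathsf b_n,\mathsf c_n$ obeying the same bounds. Given a test function $\psi\ge0$ supported in $(0,T)\times\R$, let $\phi_n\ge0$ solve
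\[
-\partial_t\phi_n=\mathsf a_n\partial_{xx}\phi_n-\mathsf b_n\partial_x\phi_n+\mathsf c_n\phi_n+\psi,\qquad\phi_n(T)=0.
\]
Multiplying by $\cosh(x)\phi_n-\partial_x(\cosh(x)\partial_x\phi_n)$ and using Gronwall's lemma, we bound $\phi_n$, $\partial_x\phi_n$ and $\partial_{xx}\phi_n$ in $L^2(\cosh x\dd x\dd t)$, uniformly in $n$. Now
\[
\iint h\psi=\int h(0)\phi_n(0)+\iint h\big[(\mathsf a-\mathsf a_n)\partial_{xx}\phi_n-(\mathsf b-\mathsf b_n)\partial_x\phi_n+(\mathsf c-\mathsf c_n)\phi_n\big].
\]
The first term is non-positive. The second tends to $0$ by the Cauchy--Schwarz inequality and dominated convergence.
\end{proof}

\begin{lem}\label{lem:sorted}
Let $u$ be a sorted segregated solution on an open time interval $J$.
\begin{enumerate}
\item If $u_1(t,y)>0$, then $u_1(t,\cdot)>0$ on $(-\infty,y]$. The symmetric statement holds for $u_2$.
\item If $u(t,\cdot)\not\equiv0$ for every $t\in J$, there is $t_0\in J$ such that $u_1(t_0,x)+u_2(t_0,y)>0$ for all $x<y$.
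\end{enumerate}
\end{lem}

\begin{proof}
(1) For $t'$ near $t$ we have $u_1(t',y)>0$, hence $u_2(t',\cdot)=0$ on $(-\infty,y]$. So $u_1$ solves $(\mathcal K_1)$ there, and the strong maximum principle applies.

(2) Suppose not. By (1), each $t\in J$ admits rational numbers $x<y$ with $u_1(t,x)=u_2(t,y)=0$. By Baire's theorem, one pair $(x,y)$ works on a whole open interval $J'\subset J$. By (1) again, $u_1=0$ on $J'\times[x,+\infty)$ and $u_2=0$ on $J'\times(-\infty,y]$. Thus $u_1$ solves $(\mathcal K_1)$ in $J'\times(-\infty,y)$ and vanishes in $J'\times[x,y)$. It therefore vanishes in $J'\times\R$. By symmetry so does $u_2$, a contradiction.
\end{proof}

\subsection{The interface does not split}
For $u=u^k$, we define
\begin{gather*}
\Pi(t,x,y)=u_2(t,x)u_1(t,y),\qquad I_k(t)=\sup_{x\le y}\Pi(t,x,y),\qquad\eps_k=k^{-\theta/2},\\
a_k(t)=\sup\{a\mid u_1(t,\cdot)\ge p_1/2\text{ on }(-\infty,a]\},\\
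b_k(t)=\inf\{b\mid u_2(t,\cdot)\ge p_2/2\text{ on }[b,+\infty)\},\qquad\ell_k=b_k-a_k.
\end{gather*}
For large $k$ these quantities are finite and $\ell_k\ge0$. By $L$-monotonicity, if $u_1\ge p_1/2$ on a segment of length $L$, the same holds to the left of it. Likewise, $u_2\ge p_2/2$ propagates to the right.

With $\cL_2$ acting on $x$ and $\cL_1$ on $y$, we have
\begin{equation}\label{eq:Pi}
\partial_t\Pi\le\cL_2\Pi+\cL_1\Pi+\Lambda\Pi,\qquad\Pi(t,x,x)\le Ck^{-\theta}.
\end{equation}
The maximum principle in the half-plane $\{x\le y\}$ gives
\begin{equation}\label{eq:growth}
I_k(t)\le e^{\Lambda(t-s)}\max\big(I_k(s),Ck^{-\theta}\big)\quad\text{for }t\ge s\ge0.
\end{equation}
Note also that $I_k(0)=0$ and $\ell_k(0)\le2$.

\begin{thm}\label{thm:nosplit}
There are $k^\star$ and $W$ such that, for all $k\ge k^\star$, we have $I_k\le\eps_k$ on $[0,+\infty)$ and $\ell_k\le W$ on $[1,+\infty)$.
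\end{thm}

We first show that the bound on $I_k$ implies the bound on $\ell_k$.

\begin{lem}\label{lem:width}
There are $k^\star$ and $W$ such that, if $k\ge k^\star$ and $I_k\le\eps_k$ on $[0,t^\star]$, then $\ell_k\le W$ on $[1,t^\star]$.
\end{lem}

\begin{proof}
Take $k_n\to+\infty$ and $s_n\ge0$ with $I_{k_n}(s_n)\le\eps_{k_n}$. Let $a_n(t)=a_{k_n}(s_n+t)$, and define $b_n$ and $\ell_n$ likewise. Translate $u^{k_n}$ by $s_n$ in time, and in space by a multiple of $L$ within distance $L$ of $a_n(0)$. Along a subsequence, these translates converge on $\{t\ge0\}$ to a segregated solution $u$. It is sorted by \eqref{eq:growth}, and $u_1(0,\cdot)\ge p_1/2$ near $-\infty$. The monotone limits $u^\pm=\lim_{j\to\pm\infty}u(\cdot,\cdot+jL)$ are periodic segregated solutions.

\textbf{Step 1: for each $T\ge1$, $a_n\ge a_n(0)-O(1)$ and $b_n\le b_n(0)+O(1)$ on $[1,T]$.}
We have $u_1^-(0,\cdot)\ge p_1/2$, hence $u_2^-\equiv0$ and $u_1^-$ solves $(\mathcal K_1)$. Since $p_1/2$ is a strict subsolution, $u_1^->p_1/2$ for $t>0$. Therefore $u_1>p_1/2$ on $[1,T]\times[-jL,-jL+L]$ for some $j$, and the same holds for the translates of $u^{k_n}$ when $n$ is large. This bounds $a_n$ along the subsequence, which suffices because the sequence was arbitrary. The bound on $b_n$ is symmetric.

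\textbf{Step 2: if $\ell_n(0)\to+\infty$, there is $t\ge1$ such that $\ell_n(t)\le\ell_n(0)-1$ along a subsequence.}
Suppose first that $u_2(t_0,x_0)>0$ at some point. Since $u$ is sorted, $u_1^+(t_0,\cdot)=0$. So, for $t\ge t_0$, $u_2^+$ is a non-zero periodic solution of $(\mathcal K_2)$, and $u_2^+(t,\cdot)>p_2/2$ at some time $t\ge1$. As in Step 1, this gives $b_n(t)\le a_n(0)+O(1)$. Hence $\ell_n(t)$ is bounded and we are done.

Otherwise $u_2\equiv0$, and $u_1$ solves $(\mathcal K_1)$ and converges locally uniformly to $p_1$. For every large $t$ we then have $a_n(t)\ge a_n(0)+1$ when $n$ is large.

The symmetric alternative holds around $b_n(0)$. Either $\ell_n(t)$ is bounded for some $t\ge1$, or, for every large $t$, $b_n(t)\le b_n(0)-1$ when $n$ is large. The claim follows in all cases.

\textbf{Step 3: iteration.}
Arguing by contradiction, Steps 1 and 2 yield $k^\star$, $T\ge1$, $W_0\ge2$ and $C$ with the following properties. If $k\ge k^\star$ and $I_k(s)\le\eps_k$, then:
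\begin{itemize}
\item $\ell_k(s+t)\le\ell_k(s)+C$ for all $t\in[1,T+1]$;
\item if $\ell_k(s)\ge W_0$, then $\ell_k(s+t)\le\ell_k(s)$ for some $t\in[1,T]$.
\end{itemize}
Let $s_0=0$. As long as $s_j\le t^\star$, set $s_{j+1}=s_j+1$ if $\ell_k(s_j)<W_0$, and otherwise $s_{j+1}=s_j+t$ with $t$ as in the second item. By induction, $\ell_k(s_j)\le W_0+C$. Every point of $[1,t^\star]$ lies in some $[s_j+1,s_j+T+1]$, so $W=W_0+2C$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nosplit}]
By Lemma \ref{lem:width}, it suffices to bound $I_k$. Suppose that, for some $k_n\to+\infty$, the continuous function $I_{k_n}$ reaches $\eps_n:=\eps_{k_n}$ for the first time at $t_n$. By \eqref{eq:growth}, $t_n\to+\infty$.

Choose $x_n\le y_n$ with $\Pi(t_n,x_n,y_n)\ge\eps_n/2$. By $L$-monotonicity we may assume $y_n\le x_n+L$. Let $u^n$ be the translate of $u^{k_n}$ for which $t_n$ becomes $0$ and $x_n\in[0,L)$, and let $\Pi_n$ be the associated product. Along a subsequence, $u^n$ converges to a segregated solution $u$, which is sorted for $t\le0$.

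By Lemma \ref{lem:width}, for each $t\le0$ and $n$ large, every segment of length $W+1$ contains a point where $u^n_1\ge p_1/2$ or $u^n_2\ge p_2/2$. So $u(t,\cdot)\not\equiv0$, and Lemma \ref{lem:sorted}(2) provides a time $t_0\in(-1,0)$.

Let $x<y$, and suppose for instance that $u_1(t_0,x)>0$. In a small backward cylinder with vertex $(t_0,x)$, we then have $\partial_tu_2^n-\cL_2u_2^n\le-\kappa k_nu_2^n$ for some $\kappa>0$ and all large $n$. Let $\phi\ge0$ be smooth, vanish at $(t_0,x)$ and exceed $\max p_2+1$ on the parabolic boundary. For a suitable $B$ independent of $n$, the function $\phi+B/k_n$ is a supersolution. Hence $u_2^n(t_0,x)\le B/k_n$. The case $u_2(t_0,y)>0$ is symmetric. Therefore
\[
\eps_n^{-1}\Pi_n(t_0,x,y)\to0\quad\text{for all }x<y,
\]
and these ratios are bounded by $1$.

Let $\Psi_n$ solve $\partial_t\Psi=\cL_2\Psi+\cL_1\Psi$ in the whole plane, with datum $(\Pi_n-Ck_n^{-\theta})^+\mathbf 1_{x\le y}$ at time $t_0$. The fundamental solution has a Gaussian upper bound \cite{Ar}, so $\Psi_n(0,x_n,y_n)=o(\eps_n)$ by dominated convergence. By \eqref{eq:Pi} and the maximum principle,
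\[
\eps_n/2\le\Pi_n(0,x_n,y_n)\le e^\Lambda\big(Ck_n^{-\theta}+\Psi_n(0,x_n,y_n)\big)=o(\eps_n),
\]
a contradiction.
\end{proof}

\subsection{Entire solutions and their comparison}
By Proposition \ref{prop:holder}, there is $h>0$ such that $u^k_1(t',\cdot)\ge p_1/4$ on $(-\infty,a_k(t)]$ whenever $|t-t'|\le h$ and $k$ is large. By segregation, $b_k(t')\ge a_k(t)$. Thus $|a_k(t)-a_k(t')|\le W$ if moreover $t,t'\ge1$.

Let $X_k$ be the piecewise affine interpolation of $a_k$ at the integers. After enlarging $W$, the pair $(u,X)=(u^k,X_k)$ satisfies, for $t\ge1$,
\begin{equation}\label{eq:pos}
|X'|\le W,\qquad u_1\ge\frac{p_1}2\text{ if }x\le X(t)-W,\qquad u_2\ge\frac{p_2}2\text{ if }x\ge X(t)+W.
\end{equation}

Let $\cE_k$ be the set of locally uniform limits of pairs
\[
\big(u^k(\cdot+s_n,\cdot+j_nL),\ X_k(\cdot+s_n)-j_nL\big),\qquad s_n\to+\infty.
\]
This set is non-empty and invariant under translation, and its subset $\{X(0)\in[0,L]\}$ is compact. Its elements are $L$-monotone entire solutions. At all times they satisfy \eqref{eq:pos}, the estimates of Proposition \ref{prop:holder}, and $u_2(t,x)u_1(t,y)\le\eps_k$ for $x\le y$.

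Let $\cE_\infty$ be the set of limits of elements of $\cE_{k_n}$ with $k_n\to+\infty$. These are sorted segregated solutions satisfying \eqref{eq:pos}. From now on, a solution for $k=+\infty$ means a segregated solution.

Following \cite{BH12}, we call \emph{front} an entire solution $u$ together with a Lipschitz \emph{position} $X$ such that, uniformly in $t$, $u-P_1\to0$ as $x-X(t)\to-\infty$ and $u-P_2\to0$ as $x-X(t)\to+\infty$.

\begin{lem}
For $k\in[k^\star,+\infty]$, every element of $\cE_k$ is a front.
\end{lem}

\begin{proof}
If $x_n-X(t_n)\to-\infty$, the translates of $u$ around $(t_n,x_n)$ converge, up to extraction, to an entire solution with $u_1\ge p_1/2$. Its second component vanishes, either by segregation or because $\partial_tu_2-\cL_2u_2\le-u_2$ when $k^\star$ is large. Comparison with the solution of $(\mathcal K_1)$ issued from $p_1/2$ at a remote past time then gives $u_1=p_1$. The other limit is symmetric.
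\end{proof}

The next lemma does not require $P_1$ to be linearly stable.

\begin{lem}\label{lem:tail}
If $k^\star$ is large enough, then for each $k\in[k^\star,+\infty]$ there is $\delta>0$ with the following property. Let $Y$ be $W$-Lipschitz, let $T\le+\infty$, and let $u,v$ be entire solutions. Assume that, for $t<T$:
\begin{itemize}
\item $v\preceq u$ at $x=Y(t)$;
\item $|u-P_1|\le\delta$ for $x\le Y(t)+1$;
\item $u-P_1\to0$ uniformly as $x-Y(t)\to-\infty$.
\end{itemize}
Then $v\preceq u$ in $\Omega=\{t<T,\ x<Y(t)\}$. The symmetric statement holds in $\{t<T,\ x>Y(t)\}$ when $v$ is close to $P_2$ there.
\end{lem}

\begin{proof}
We use the following form of the maximum principle. Suppose that a bounded continuous function is non-positive at $x=Y(t)$ and that, where it is positive, it is a subsolution of a parabolic operator with a positive constant damping term. Then it is non-positive in $\Omega$.

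Assume first $k<+\infty$. Take $\delta\le1/k$ so small that $u_1\ge p_1/2$ for $x\le Y(t)+1$. Then $ku_2\le1$ there, so interior estimates bound $\partial_xu_1/u_1$ in $\Omega$ independently of $k$. Set
\[
\mathcal D=\partial_t-\cL_1-2d_1\frac{\partial_xu_1}{u_1}\partial_x,\qquad\Gamma=e^{\nu(x-Y(t))}.
\]
We can fix $\nu>0$ and then $\Theta\ge1$, both independent of $k$, such that in $\Omega$
\[
\mathcal D\Gamma\le-\Gamma,\qquad(\partial_t-\cL_2+\Theta)\Gamma\ge\Gamma.
\]
If $k^\star$ is large, then $f_2[0]-\alpha k\omega_2u_1\le-\Theta$ in $\Omega$. The maximum principle gives $u_2\le\delta\Gamma$.

Let $g=v_1/u_1-1$, $m=\sup_\Omega g^+$ and $h=u_2-v_2$. Where $h>0$, we have $v_2\le\delta\Gamma$ and
\[
(\partial_t-\cL_2+\Theta)h\le\alpha k\omega_2v_2(v_1-u_1)\le Ck\delta m\Gamma.
\]
Hence $h\le Ck\delta m\Gamma$. Where $g>0$, it follows that
\[
\mathcal Dg=\frac{v_1}{u_1}\big(f_1[v_1]-f_1[u_1]+k\omega_1h\big)\le B\Gamma,\qquad B=Ck^2\delta m.
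\]

For $\eps>0$, let $\psi=g-(B+\eps)(1-\Gamma)-\eps$. Where $\psi>0$, we have $g>\eps$, so $x-Y(t)$ is bounded below and $\mathcal D\psi\le-\eps\Gamma$ is bounded above by a negative constant. Since $\psi$ is bounded, the maximum principle gives $\psi\le0$. Letting $\eps\to0$, we get $m\le Ck^2\delta m$. For $\delta$ small this forces $m=0$, and then $h\le0$.

If $k=+\infty$, then $u_2=0$ for $x\le Y(t)+1$, so $h\le0$. Where $g>0$, both $u_1$ and $v_1$ solve $(\mathcal K_1)$. The last step then applies with $B=0$.
\end{proof}

\begin{cor}\label{cor:comp}
Let $k\in[k^\star,+\infty]$. Let $(u,X)$ and $(v,Z)$ be fronts, with $X$ or $Z$ being $W$-Lipschitz. There is $D$, unchanged by translations of either front, such that
\[
Z\le X-D\text{ on some interval }(-\infty,T)\quad\Longrightarrow\quad v\preceq u\text{ in }\R^2.
\]
In particular, two fronts with positions $ct$ and $c't$, where $|c|\le W$, satisfy $c=c'$.
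\end{cor}

\begin{proof}
Let $Y$ be $X-D/2$ or $Z+D/2$, whichever is $W$-Lipschitz. If $D$ is large, then for $t<T$ the solution $u$ is close to $P_1$ for $x\le Y(t)+1$, and $v$ is close to $P_2$ for $x\ge Y(t)-1$. In particular $v\preceq u$ at $x=Y(t)$. Lemma \ref{lem:tail}, applied on both sides, gives the ordering for $t<T$. It persists afterwards by the comparison principle, or by Lemma \ref{lem:duality} if $k=+\infty$.

If $c\ne c'$, the faster front is far behind the slower one as $t\to-\infty$. It then stays below it forever, which is absurd.
\end{proof}

We say that $(u,X)$ \emph{advances} if $X(t+\tau)-X(t)\to+\infty$ as $\tau\to+\infty$, uniformly in $t$.

\begin{lem}\label{lem:slide}
Let $k\in[k^\star,+\infty)$. Assume that $(u,X)\in\cE_k$ advances, and let $(v,Z)$ be a front with $Z-X$ bounded. Then
\[
\tau^\star=\inf\{\tau\mid v\preceq u(\cdot+\tau',\cdot)\text{ for all }\tau'\ge\tau\}
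\]
is finite. Moreover, along a common sequence of translations, $(u,X)$ converges to some $(\tilde u,\tilde X)\in\cE_k$ and $v$ converges to $\tilde u(\cdot+\tau^\star,\cdot)$.
\end{lem}

\begin{proof}
Corollary \ref{cor:comp} gives $\tau^\star<+\infty$. Since $u(\cdot+\tau,\cdot)\to P_2$ as $\tau\to-\infty$, we also have $\tau^\star>-\infty$. Choose $R$ so large that, for $|\tau-\tau^\star|\le1$, the solution $u(\cdot+\tau,\cdot)$ is $\delta$-close to $P_1$ for $x\le X(t)-R+1$, and $v$ is $\delta$-close to $P_2$ for $x\ge X(t)+R-1$.

Consider the non-negative functions $u_1(\cdot+\tau^\star,\cdot)-v_1$ and $v_2-u_2(\cdot+\tau^\star,\cdot)$. Suppose that both have a positive infimum in the strip $|x-X(t)|\le R$. By uniform continuity, $v\preceq u(\cdot+\tau,\cdot)$ in the strip for all $\tau$ near $\tau^\star$. By Lemma \ref{lem:tail}, this ordering holds everywhere, contradicting the definition of $\tau^\star$.

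So one of the two functions tends to $0$ along a sequence of points of the strip. Translating around these points, we obtain in the limit two ordered fronts which touch in one component. Their components are positive, so their difference solves a cooperative linear system with positive coupling coefficients. By the strong maximum principle and forward uniqueness, the two fronts coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}\label{sec:exist}
Fix $k\in[k^\star,+\infty)$. At least one of the following three cases occurs.

\textbf{Case 1: every $(u,X)\in\cE_k$ satisfies $\inf_{t\le0}X=-\infty$.}
By compactness, there is $T$ such that $\min_{[-T,0]}X\le X(0)-1$ for every element of $\cE_k$. Iterating backward in time and using $|X'|\le W$, we get $X(t+\tau)-X(t)\ge\tau/T-WT$ for all $t$ and all $\tau\ge0$. So every element advances.

Apply Lemma \ref{lem:slide} to any element, with $v=u(\cdot,\cdot-L)$. We obtain $(u,X)\in\cE_k$ and $\tau^\star$ such that
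\[
u(t+\tau^\star,x+L)=u(t,x).
\]
Since $u$ advances, $\tau^\star>0$. With $c=L/\tau^\star$, the function $X(t)-ct$ is bounded, so $0<c\le W$.

Now apply Lemma \ref{lem:slide} to this front with $v=u$. An advancing front is not periodic in time, so the resulting shift is $0$. Thus $u$ is non-decreasing in time for $\preceq$, and $\varphi(\xi,x)=u((x-\xi)/c,x)$ is the profile of a pulsating front.

\textbf{Case 2: every $(u,X)\in\cE_k$ satisfies $\sup_{t\le0}X=+\infty$.}
By symmetry, $\cE_k$ contains a pulsating front with speed in $[-W,0)$.

\textbf{Case 3: there are $(u,X),(v,Z)\in\cE_k$ with $\sup_{t\le0}X<+\infty$ and $\inf_{t\le0}Z>-\infty$.}
Translate $v$ so far to the right that Corollary \ref{cor:comp} applies to all backward time shifts of $u$ and $v$. Then $u(s,\cdot)\preceq v(s',\cdot)$ for all $s,s'\le0$, and therefore
\[
\underline S:=\Big(\sup_{s\le0}u_1(s,\cdot),\inf_{s\le0}u_2(s,\cdot)\Big)\preceq\overline S:=\Big(\inf_{s\le0}v_1(s,\cdot),\sup_{s\le0}v_2(s,\cdot)\Big).
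\]

Let $\Phi_t$ be the semiflow of $(\mathcal P_k)$. For $s\le0\le t$ we have $\Phi_t\underline S\succeq\Phi_tu(s-t,\cdot)=u(s,\cdot)$. Hence $\Phi_t\underline S\succeq\underline S$, and $\Phi_t\underline S$ is non-decreasing in $t$. Likewise $\Phi_t\overline S$ is non-increasing. So $\Phi_t\underline S$ converges to an $L$-monotone stationary solution $S$ with $u(0,\cdot)\preceq S\preceq v(0,\cdot)$. This is a pulsating front with speed $0$.

\textbf{Uniqueness.}
In each case we have found a pulsating front whose speed $c_k$ satisfies $|c_k|\le W$. By Corollary \ref{cor:comp}, every pulsating front has this speed. In particular, Cases 1, 2 and 3 correspond to $c_k>0$, $c_k<0$ and $c_k=0$.

Suppose $c_k>0$. Apply Lemma \ref{lem:slide} to the front $u$ of Case 1 and to any other pulsating front $v$. Both are invariant under $(t,x)\mapsto(t+L/c_k,x+L)$, so the translations may be taken bounded. Thus $v$ is a time shift of $u$. The case $c_k<0$ is symmetric. \qed

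\section{The infinite competition limit}

\subsection{The half-line problem}
We state the next lemma for the second species and drop the index. The symmetric statement holds for $U_y$. Existence and uniqueness extend \cite[Section 3.1]{GN18}.

\begin{lem}\label{lem:half}
For each $y$, the equation $\cL V+Vf[V]=0$ has a unique solution $V_y$ on $[y,+\infty)$ such that $V_y(y)=0$, $0<V_y<p$ on $(y,+\infty)$ and $V_y-p\to0$ at $+\infty$. It depends continuously on $y$ and on the parameters, and it has the following properties.
\begin{enumerate}
\item Let $\underline V$ and $\overline V$ be a subsolution and a supersolution, both locally Lipschitz on $[y,+\infty)$ with values in $[0,p]$. If $\underline V(y)=0$ and $\liminf_{+\infty}\overline V>0$, then $\underline V\le V_y\le\overline V$.
\item The ratio $z=V_y/p$ is increasing. If $x_y$ denotes its inverse, then
\begin{equation}\label{eq:flux}
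\frac12\big(dp^2z'\big)^2=\int_z^1\Big[dp^4\zeta\big(f(p\zeta,x)-f(p,x)\big)\Big]_{x=x_y(\zeta)}\dd\zeta .
\end{equation}
At the point $y$, we have $z=0$ and $dp^2z'=p(y)q(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
A small multiple of the Dirichlet principal eigenfunction on a long interval is a subsolution, and so are its translates by multiples of $L$. The maximal solution which vanishes at $y$ and lies below $p$ dominates all those supported in $(y,+\infty)$. Its limits at $+\infty$ along multiples of $L$ are therefore positive stationary solutions on $\R$, that is, $p$. This proves existence.

For (1) and uniqueness, it suffices to show that $\underline V\le\overline V$. By the strong maximum principle, $\overline V>0$ on $(y,+\infty)$. Consider a maximal interval on which $\underline V>\overline V$. The Wronskian $\mathcal W=d(\underline V'\overline V-\underline V\,\overline V')$ is non-negative at its left end, and in the interval
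\[
\mathcal W'\ge\underline V\,\overline V\big(f[\overline V]-f[\underline V]\big)>0.
\]
Since $(\underline V/\overline V)'=\mathcal W/(d\overline V^2)$, the interval is unbounded and $\underline V/\overline V\to+\infty$. This is impossible.

For (2), the function $\mathcal W=dp^2z'$ satisfies $\mathcal W'=-p^2z(f[pz]-f[p])<0$ and tends to $0$ at $+\infty$. So $\mathcal W>0$. Multiplying by $\mathcal W$ and integrating gives \eqref{eq:flux}.

Finally, \eqref{eq:flux} bounds $z'$ from below where $z\le1-\eps$, uniformly in $y$ and on compact sets of parameters. Continuity then follows from compactness and uniqueness.
\end{proof}

For a pair $S$ depending on $x$ only, define the distribution
\[
\cB[S]=\alpha\omega_2\big(\cL_1S_1+S_1f_1[S_1]\big)-\omega_1\big(\cL_2S_2+S_2f_2[S_2]\big).
\]
Every solution of $(\mathcal P_k)$ satisfies
\begin{equation}\label{eq:B}
\cB[u(t,\cdot)]=\partial_t(\alpha\omega_2u_1-\omega_1u_2)(t,\cdot).
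\end{equation}

\begin{lem}\label{lem:slice}
Let $S$ be continuous, with $P_2\preceq S\preceq P_1$ and $S_2(x)S_1(x')=0$ for $x\le x'$. Assume that $S_1\ge p_1/2$ near $-\infty$ and $S_2\ge p_2/2$ near $+\infty$.

If $\cB[S]\ge0$ and $y=\sup\{S_1>0\}$, then $S_2>0$ on $(y,+\infty)$ and $\alpha\ge A(y)$. Symmetrically, if $\cB[S]\le0$, then $\alpha\le A(\inf\{S_2>0\})$.
\end{lem}

\begin{proof}
We have $S_2=0$ on $(-\infty,y]$ and $S_1=0$ on $[y,+\infty)$. Let $\Psi=\alpha\omega_2d_1S_1-\omega_1d_2S_2$. Then $\cB[S]-\Psi''$ is the derivative of a continuous function. Hence $\Psi'$ is the sum of a non-decreasing function and a continuous one. So $S$ is locally Lipschitz, and $\Psi'(y^-)\le\Psi'(y^+)$.

Moreover, $S_1$ is a subsolution on $(-\infty,y)$ and $S_2$ is a supersolution on $(y,+\infty)$. Lemma \ref{lem:half} gives $S_1\le U_y$ and $S_2\ge V_y$. Therefore
\[
-\alpha\omega_2(y)q_1(y)\le\Psi'(y^-)\le\Psi'(y^+)\le-\omega_1(y)q_2(y).\qedhere
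\]
\end{proof}

\subsection{Convergence and sign of the speed}

\begin{prop}\label{prop:sign}
Let $k_n\to+\infty$.
\begin{enumerate}
\item If $c_{k_n}>0$ for all $n$, then $\alpha\ge\max A$. If $c_{k_n}<0$ for all $n$, then $\alpha\le\min A$.
\item If $c_{k_n}\to0$, then $\min A\le\alpha\le\max A$.
\end{enumerate}
\end{prop}

\begin{proof}
When $c_{k_n}\ne0$, let $(u^n,X^n)\in\cE_{k_n}$ be the pulsating front.

(1) By symmetry, assume $c_{k_n}>0$. Fix $y_0\in\R$, and shift time so that $u^n_1(0,y_0)=u^n_2(0,y_0)$. This common value tends to $0$, so $|X^n(0)-y_0|\le W$ for large $n$, by \eqref{eq:pos}. A subsequence converges to some $(u,X)\in\cE_\infty$ with $u(0,y_0)=(0,0)$.

By \eqref{eq:B} and monotonicity in time, $\cB[u(0,\cdot)]\ge0$. Let $y=\sup\{u_1(0,\cdot)>0\}$. Lemma \ref{lem:sorted}(1) gives $u_1(0,\cdot)>0$ on $(-\infty,y)$, and Lemma \ref{lem:slice} gives $u_2(0,\cdot)>0$ on $(y,+\infty)$. Hence $y=y_0$, and so $\alpha\ge A(y_0)$.

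(2) Up to extraction and symmetry, either all $c_{k_n}$ are positive or they all vanish.

In the first case, $\partial_tu_1^n\ge0\ge\partial_tu_2^n$, and the pulsating relation gives
\[
\int_0^{L/c_{k_n}}\!\!\int_\R|\partial_tu^n_i|=\int_0^Lp_i .
\]
So $\|\partial_tu^n(t_n,\cdot)\|_{L^1(\R)}\le Cc_{k_n}$ at some time $t_n$. After translation and extraction, $u^n(t_n,\cdot)$ converges to a pair $S$ as in Lemma \ref{lem:slice}, with $\cB[S]=0$. Both inequalities follow.

In the second case, consider the pairs $\underline S$ and $\overline S$ of Case 3 in Subsection \ref{sec:exist}. They inherit the modulus of continuity of Proposition \ref{prop:holder} and the bound $S_2(x)S_1(x')\le\eps_{k_n}$ for $x\le x'$. They also satisfy \eqref{eq:pos}, with the constant positions $\sup_{t\le0}X$ and $\inf_{t\le0}Z$ respectively. Applying \eqref{eq:B} to $\Phi_t\underline S$ and $\Phi_t\overline S$ and letting $t\to0$, we get $\cB[\underline S]\ge0\ge\cB[\overline S]$. Translate each pair separately and pass to the limit. Lemma \ref{lem:slice} gives $\alpha\ge\min A$ and $\alpha\le\max A$.
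\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
If $\alpha=A(y)$ for some $y$, then the pair $(U_y,V_y)$, extended by zero, is a stationary segregated front. Indeed, both sides of the defining identity equal $-\omega_1(y)q_2(y)\delta_y$.

Let $k_n\to+\infty$ and $c_{k_n}\to c\in[-W,W]$. We claim that there is a segregated front with position $ct$. If $c=0$, this follows from Proposition \ref{prop:sign}(2), the continuity of $A$ and the preceding observation. If $c\ne0$, suitable translates of the pulsating fronts converge along a subsequence to some $(u,X)\in\cE_\infty$ with $u(t+L/c,x+L)=u(t,x)$. Then $X(t)-ct$ is bounded, as required.

By Corollary \ref{cor:comp}, at most one $c$ has this property. Hence $c_{k_n}$ converges to a number $c_\infty$ which depends only on the limiting parameters. Since the parameters were allowed to vary with $n$, the limit $c_\infty$ is continuous and the convergence is uniform in $\mathfrak K$. This proves (2).

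If $\alpha\in[\min A,\max A]$, the stationary segregated front above shows that $c_\infty=0$. If $\alpha>\max A$, Proposition \ref{prop:sign} excludes both $c_\infty=0$ and $c_\infty<0$. The case $\alpha<\min A$ is symmetric. This proves (3). Statement (4) is the contrapositive of Proposition \ref{prop:sign}(1).
\end{proof}

\section{Direction of invasion depending on the parameters}

\subsection{Explicit criteria}

\begin{lem}\label{lem:mean}
For $i\in\{1,2\}$, we have $\displaystyle\int_0^L\frac{q_i^2}{2d_i}=E_i$.
\end{lem}

\begin{proof}
By symmetry we take $i=2$, and we drop the index. Extend $V_y$ by zero. By Lemma \ref{lem:half}(1), $V_y$ is non-increasing with respect to $y$. For $R>L$, let
\[
J(y)=\int_y^R\Big(\frac d2(V_y')^2-F[V_y]\Big).
\]
Let $0\le y<y+h\le L$, and write $V=V_y$ and $\tilde V=V_{y+h}$. Integrating by parts and using the equation,
\begin{multline*}
\int_{y+h}^R\frac d2\big(\tilde V'^2-V'^2\big)=\frac12\Big[d(\tilde V'+V')(\tilde V-V)\Big]_{y+h}^R\\
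+\frac12\int_{y+h}^R\big(\tilde Vf[\tilde V]+Vf[V]\big)(\tilde V-V).
\end{multline*}
The last term equals $\int_{y+h}^R(F[\tilde V]-F[V])$ up to an error $O(\int(V-\tilde V)^2)$. The boundary term at $y+h$ is $hq(y)^2/d(y)+o(h)$. The part of $J(y)$ coming from $(y,y+h)$ is $hq(y)^2/(2d(y))+o(h)$. Thus, uniformly in $y$,
\[
J(y+h)-J(y)=h\frac{q(y)^2}{2d(y)}+o(h)+O\big((V-\tilde V)(R)\big)+O\Big(\int_0^R(V-\tilde V)^2\Big),
\]
where the constants in the $O$ terms do not depend on $R$.

Sum over a partition of $[0,L]$ and let its mesh tend to $0$. The differences $V-\tilde V$ are non-negative, uniformly small and telescoping, so the sum of the last terms tends to $0$. We obtain
\[
J(L)-J(0)=\int_0^L\frac{q^2}{2d}+O\big((V_0-V_L)(R)\big).
\]
Since $V_L=V_0(\cdot-L)$, the left-hand side equals $\int_{R-L}^R\big(F[V_0]-\frac d2V_0'^2\big)$. It tends to $E$ as $R\to+\infty$, while the error tends to $0$.
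\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Here $A=q_2/q_1$.

(1) By Lemma \ref{lem:mean}, $E_i>0$ and $\int_0^L(A^2/d-E_2/E_1)q_1^2=0$. Hence $E_2/E_1\in\mathcal R^0$, and Theorem \ref{thm:main}(4) gives the rest.

(2) Choose $m>0$ with $f_2(m,\cdot)>0$. The maximum principle gives $m\le p_2\le M$ for every $d$. By \eqref{eq:flux}, $q_2^2/d$ lies between two positive constants independent of $d$.

(3) In both cases, testing the Rayleigh quotient with constants shows that $(\mathcal H_2)$ holds for all $d$. The function $p=p_2\le M$ is periodic and satisfies $|p''|\le C\max p/d$. For large $d$, it follows that $\max p\le2\min p$ and $|p'|\le Cp/d$. Dividing the equation by $p$ and integrating,
\[
0\le-\int_0^Lf_2[p]=d\int_0^L\Big(\frac{p'}p\Big)^2\le\frac Cd .
\]
If $\int_0^Lf_2[0]>0$, then $p$ stays away from $0$. By \eqref{eq:flux}, $q_2^2\ge d/C$, so $\min A\to+\infty$. If $\int_0^Lf_2[0]=0$ and $\partial_uf_2<0$, then $\max p\le C/d$. By \eqref{eq:flux}, $q_2^2\le Cd(\max p)^3\le C/d^2$, so $\max A\to0$.

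(4) Now $p_i=1$, which gives the value of $E_i$. Formula \eqref{eq:flux} becomes
\begin{equation}\label{eq:avg}
\frac{3q_i(y)^2}{d_i}=\int_0^16\zeta(1-\zeta)\,\mu_i\big(x_{i,y}(\zeta)\big)\dd\zeta,
\end{equation}
where $x_{1,y}(\zeta)<y<x_{2,y}(\zeta)$. The weight has integral $1$, which proves the inclusion.

Formula \eqref{eq:flux} also shows that $|z'|/(1-z)$ lies between two positive constants independent of $L$. The same is then true of $|x_{i,y}(\zeta)-y|/|\log(1-\zeta)|$. Hence \eqref{eq:avg} equals $\mu_i(y)+O(1/L)$, and $A^2/d-\mu_2/\mu_1\to0$ uniformly.
\end{proof}

\begin{rem*}
Pinning at finite $k$ also occurs for species differing only in motility. Let $\hat\mu_1=\hat\mu_2=\hat\mu$ be non-constant and let $d=1$. If $\hat\mu'(y)\ne0$, a first-order expansion of \eqref{eq:avg} shows that $A(Ly)-1$ has the sign of $\hat\mu'(y)$ for large $L$. So $\min A<1<\max A$, and this persists for $d$ near $1$. With $\alpha=1$, Theorem \ref{thm:main}(4) gives $c_k=0$ for all large $k$. This answers the question on pinning in \cite[Section 3.2]{G19}.
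\end{rem*}

\subsection{A medium in which the slower species invades}

\begin{proof}[Proof of Theorem \ref{thm:unity}]
Let $\rho=(\lambda+\sqrt{\lambda^2-1}\cos2x)^{1/2}$, so that $f_i=1-u/\rho^5$. A direct computation shows that $\rho$ solves the classical Ermakov--Pinney equation $\rho''+\rho=\rho^{-3}$. Hence $p_1=\rho$, and \eqref{eq:flux} gives
\[
q_1=\frac1{\sqrt3\,\rho}.
\]
We use the Liouville variable $s=\int_0^x\rho^{-2}$. Since $\int_0^\pi\rho^{-2}\dd x=\pi$, the period in $s$ is again $\pi$. Moreover,
\[
\int_0^\pi\rho^4\dd s=\int_0^\pi\rho^2\dd x=\pi\lambda.
\]
If $V$ is a stationary solution of $(\mathcal K_2)$, then $w=d\,V/\rho$, as a function of $s$, solves
\begin{equation}\label{eq:liouville}
w_{ss}+w=\Big(1-\frac1d\Big)\rho^4w+\frac{w^2}{d^2}.
\end{equation}

\textbf{Step 1: the periodic solution $\hat w=d\,p_2/\rho$ tends uniformly to $0$ as $\lambda\to+\infty$.}
Since $d>1$, evaluating \eqref{eq:liouville} at a maximum point gives $\hat w\le d^2$. Multiplying \eqref{eq:liouville} by $\hat w$ and integrating over a period,
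\[
\int\hat w_s^2+\Big(1-\frac1d\Big)\int\rho^4\hat w^2+\frac1{d^2}\int\hat w^3=\int\hat w^2 .
\]
So $\hat w$ is bounded in $H^1$, and $\min\hat w^2=O(1/\lambda)$. Any limit point $w_\infty\ge0$, for the uniform and weak $H^1$ topologies, is $\pi$-periodic and vanishes somewhere. Poincar\'e's inequality on an interval of length $\pi$ between two of its zeros gives
\[
\int(w_\infty)_s^2+\frac1{d^2}\int w_\infty^3\le\int w_\infty^2\le\int(w_\infty)_s^2 .
\]
Hence $w_\infty=0$.

\textbf{Step 2: $\max A\le\sqrt3\max\hat w$.}
Let $w=d\,V_y/\rho\le\hat w$, and let $s_0$ be the value of $s$ at $y$. Then $w(s_0)=0$ and $q_2(y)=w_s(s_0)/\rho(y)$, so $A(y)=\sqrt3\,w_s(s_0)$. By \eqref{eq:liouville}, $w_{ss}+w\ge0$. Multiplying by $\cos(s-s_0)$ and integrating over $(s_0,s_0+\pi/2)$ gives
\[
w_s(s_0)\le w(s_0+\pi/2)\le\max\hat w.
\]

By Steps 1 and 2, $\max A<\alpha$ for large $\lambda$. Theorem \ref{thm:main}(3) concludes the proof.
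\end{proof}

\end{document}
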